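\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A direct derivation of mean-field equations\\ for stochastic particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grosskinsky and Jatuviriyapornchai proved that the empirical measure of a misanthrope-type process on the complete graph converges to the unique solution of a non-linear birth death equation, for jump rates of at most bilinear growth. We give a short, self-contained proof of their theorem in full generality. It rests on one deterministic inequality: two paths with bounded second moment which satisfy the equation up to an error $\eps$ stay within distance $C\eps^{1/4}$ of each other. The same estimate yields existence, uniqueness and convergence, together with an error bound. There is no compactness argument, no identification of limit points and no separate moment analysis of the limit equation.
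\end{abstract}

\section{Introduction}

In a misanthrope-type process \cite{cocozza}, particles move one at a time, at a rate $c(k,l)$ which depends on the occupation numbers $k$ and $l$ of the departure and target site. Zero-range and inclusion processes are the best known examples. On a large complete graph, the fraction of sites with $k$ particles follows the rate equations of exchange-driven growth \cite{bennaim}, which are a basic tool in the study of coarsening and condensation. Grosskinsky and Jatuviriyapornchai \cite[Theorem 1]{gj} proved this for all rates bounded by a bilinear function and initial conditions with bounded second moment. They show tightness on path space by Aldous' criterion, extract limit points by Prohorov's theorem, and identify these as solutions. They then prove uniqueness, using conservation laws and a second moment bound for the limit equation.

Here we prove the same theorem by a shorter route. Our observation is that the uniqueness estimate can be made to tolerate an error in the equation, by replacing its weight $k+1$ with a tent-shaped weight of finite support. Typical trajectories of the particle system satisfy the equation up to a small error. If we pick one for each system size, they therefore form a Cauchy sequence. Its limit is a solution, every other solution coincides with it, and every other typical trajectory is close to it. The only tools needed are Dynkin's formula, Doob's inequalities and Gronwall's lemma.

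Later extensions of \cite{gj} also proceed via tightness. They cover continuous masses \cite{lam}, symmetric superlinear rates \cite{koutsimpela} and dense graphs \cite{km}. The variational proof in \cite{hls} needs no second moment, but uses compactness and further assumptions on the growth, regularity and structure of the rates. Well-posedness of the limit equation is studied by truncation in \cite{esenturk,schlichting}. The direct comparison of a Markov chain with a differential equation goes back to Kurtz \cite{kurtz}, see also \cite{darling}. In its classical form it requires a Lipschitz vector field, which we do not have for unbounded rates. Barbour and Luczak \cite{barbour} allow unbounded rates and obtain nearly optimal error bounds. They assume higher moments, and that the unbounded part of the drift is a fixed linear operator, whereas here it is non-linear in general.

Several of our ingredients are borrowed. The two probabilistic estimates, Lemma \ref{lem:moment} and Proposition \ref{prop:defect}, are versions of computations in \cite{gj,km} which hold uniformly on a time interval. The weighted $\ell^1$ estimate with sign functions, and the way we split the quadratic term, come from the uniqueness proof in \cite{gj}, which builds on \cite{bcp}. Norris showed for Smoluchowski's equation that only one of two competing solutions needs a second moment \cite{norris99}, and he compared particle systems of different sizes directly for Kac's model \cite{norris16}. Subtracting the noise to obtain a differentiable path is a standard device for stochastic equations with dissipative drift. Our contribution is the stability estimate for approximate solutions in Proposition \ref{prop:stability}, and the resulting proof.

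Section \ref{sec:notation} contains the setting and the theorem, and Section \ref{sec:proof} the complete proof. We record some by-products in Section \ref{sec:properties} and comment on the method in Section \ref{sec:discussion}.

\section{Notation and main result\label{sec:notation}}

Let $\Lambda=\{1,\ldots,L\}$ with $L\geq 2$, and let $(\eta(t):t\geq 0)$ be the Markov chain on $\N_0^\Lambda$ with generator
\begin{equation}\label{eq:gen}
(\Lcal g)(\eta)=\frac{1}{L-1}\sum_{x\neq y}c(\eta_x,\eta_y)\big(g(\eta^{x\to y})-g(\eta)\big)\ ,
\end{equation}
where $\eta^{x\to y}$ is obtained from $\eta$ by moving a particle from $x$ to $y$. For some constants $C_1,C_2>0$ the rates satisfy
\begin{equation}\label{eq:rates}
0\leq c(k,l)\leq C_1k(l+C_2)\quad\mbox{for all }k,l\geq 0\ .
\end{equation}
In particular $c(0,l)=0$. Strict positivity for $k>0$, which is assumed in \cite{gj}, will not be used. The empirical measure $F^L=(F^L_k:k\geq 0)$ is defined by
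\[
F^L_k(\eta):=\frac1L\sum_{x\in\Lambda}\delta_{\eta_x,k}\ ,\quad\mbox{and we write}\quad F^L(t):=F^L(\eta(t))\ .
\]
For real sequences indexed by $\N_0$ we use the pairing $\langle u,h\rangle=\sum_k u_kh_k$, the supremum norm $|u|_\infty=\sup_k|u_k|$ and the moment norms
\[
\|u\|_1:=\sum_{k\geq 0}(k+1)|u_k|\ ,\qquad \|u\|_2:=\sum_{k\geq 0}(k+1)^2|u_k|\ .
\]

The assumptions on the initial conditions are those of \cite{gj}. There is a probability distribution $f(0)$ on $\N_0$ with mean $\rho$ and finite second moment such that
\begin{equation}\label{eq:init1}
F^L_k(0)\to f_k(0)\quad\mbox{in distribution as }L\to\infty\ ,\quad\mbox{for each }k\geq 0\ ,
\end{equation}
and there are constants $\alpha_1,\alpha_2>0$ such that almost surely
\begin{equation}\label{eq:init2}
\frac1L\sum_{x\in\Lambda}\eta_x(0)\leq\alpha_1\quad\mbox{and}\quad\frac1L\sum_{x\in\Lambda}\eta_x(0)^2\leq\alpha_2\quad\mbox{for all }L\ .
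\end{equation}
The number of particles is conserved, so for each $L$ the chain lives on a finite set.

With birth and death rates
\begin{equation}\label{eq:bd}
\beta_k(u):=\sum_{l\geq 0}c(l,k)u_l\quad\mbox{and}\quad\mu_k(u):=\sum_{l\geq 0}c(k,l)u_l\ ,
\end{equation}
the \textbf{mean-field equation} reads
\begin{equation}\label{eq:mf}
\frac{df_k}{dt}=\mu_{k+1}(f)f_{k+1}+\beta_{k-1}(f)f_{k-1}-\big(\mu_k(f)+\beta_k(f)\big)f_k\ ,\quad k\geq 0\ ,
\end{equation}
where terms with index $-1$ are zero. As usual, a solution is a non-negative $f$ which satisfies \eqref{eq:mf} in time-integrated form and for which $\|f(t)\|_1$ is bounded on bounded time intervals. We do not require it to conserve mass or to have a finite second moment at positive times.

\begin{thm}[{\cite[Theorem 1]{gj}}]\label{thm}
Assume \eqref{eq:rates}, \eqref{eq:init1} and \eqref{eq:init2}. Then \eqref{eq:mf} has a unique global solution $f$ with initial condition $f(0)$. Its coordinates are continuously differentiable, and for every $T>0$
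\begin{equation}\label{eq:main}
\E\Big[\sup_{t\leq T}\big\|F^L(t)-f(t)\big\|_1\Big]\to 0\quad\mbox{as }L\to\infty\ .
\end{equation}
In particular, for every bounded $h:\N_0\to\R$,
\begin{equation}\label{eq:weak}
\big(\langle F^L(t),h\rangle:t\geq 0\big)\to\big(\langle f(t),h\rangle:t\geq 0\big)\quad\mbox{weakly on }D_{[0,\infty)}(\R)\ .
\end{equation}
\end{thm}

The convergence stated in \cite{gj} is \eqref{eq:weak}. It follows from \eqref{eq:main} because $|\langle u,h\rangle|\leq|h|_\infty\|u\|_1$, and locally uniform convergence implies convergence in the Skorokhod topology. For completeness we also deduce propagation of chaos \cite[Corollary 1]{gj}, which we obtain in total variation.

\begin{cor}\label{cor}
Assume in addition that the law of $\eta(0)$ is invariant under permutations of the sites. Then for all $m\geq 1$ and $T>0$, the law of $\big((\eta_1(t),\ldots,\eta_m(t)):t\leq T\big)$ converges in total variation to that of $m$ independent birth death chains with time marginals $f(t)$ and master equation \eqref{eq:mf}.
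\end{cor}

\section{Proof of the main result\label{sec:proof}}

We show that the empirical process almost solves \eqref{eq:mf}, and that any two paths which almost solve \eqref{eq:mf} are close. Fix $T>0$ and set $K=C_1\max\{1,C_2\}$ and $a=1+\alpha_1$, so that
\begin{equation}\label{eq:basic}
c(k,l)\leq Kk(l+1)\quad\mbox{and}\quad\|F^L(t)\|_1\leq a\quad\mbox{for all }t\geq 0\ .
\end{equation}
Constants $C$ depend only on $K,\alpha_1,\alpha_2$ and $T$. Constants $C_R$ may also depend on $R$.

A jump from a site with $k$ particles to a site with $l$ particles changes $F^L$ by $\gamma^{k,l}/L$, where $\gamma^{k,l}:=e_{k-1}-e_k+e_{l+1}-e_l$ and the $e_k$ are unit vectors. Note that $|\gamma^{k,l}|_\infty\leq 2$ and $\langle\gamma^{k,l},\gamma^{k,l}\rangle\leq 8$. Equation \eqref{eq:mf} is $df/dt=Q(f)$ with
\begin{equation}\label{eq:Q}
Q(u):=\sum_{k,l\geq 0}c(k,l)\,u_ku_l\,\gamma^{k,l}\ ,
\end{equation}
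and \eqref{eq:basic} gives
\begin{equation}\label{eq:Qcont}
|Q(u)-Q(v)|_\infty\leq 2K\big(\|u\|_1+\|v\|_1\big)\|u-v\|_1\ .
\end{equation}
A \emph{path} is a map $u:[0,T]\to[0,\infty)^{\N_0}$ with measurable coordinates and bounded $\|u(t)\|_1$. The space of paths is complete for the distance $d(u,v):=\sup_{t\leq T}\|u(t)-v(t)\|_1$. We define the \emph{defect} of a path by
\[
\eps(u):=\sup_{t\leq T}\Big|u(t)-f(0)-\int_0^tQ(u(s))\,ds\Big|_\infty\ .
\]
The solutions on $[0,T]$ with initial condition $f(0)$ are exactly the paths with zero defect.

We start with the only moment estimate of the proof.

\begin{lem}\label{lem:moment}
Let $B=(1+2\alpha_1+\alpha_2)e^{4KaT}$. For all $L\geq 2$ and $R>0$,
\[
\sup_{t\leq T}\E\big[\|F^L(t)\|_2\big]\leq B\quad\mbox{and}\quad\P\Big[\sup_{t\leq T}\|F^L(t)\|_2>R\Big]\leq\frac BR\ .
\]
\end{lem}

\begin{proof}
A jump from $x$ to $y$ changes $\|F^L\|_2=\frac1L\sum_z(\eta_z+1)^2$ by $\frac2L(\eta_y-\eta_x+1)\leq\frac2L(\eta_y+1)$. Hence
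\[
\Lcal\|F^L\|_2\leq\frac{2K}{L(L-1)}\sum_{x,y}\eta_x(\eta_y+1)^2\leq 4Ka\,\|F^L\|_2\ .
\]
So $e^{-4Kat}\|F^L(t)\|_2$ is a non-negative supermartingale with initial value at most $1+2\alpha_1+\alpha_2$. This gives the first bound, and the maximal inequality gives the second.
\end{proof}

\subsection{The defect of the empirical process}

\begin{prop}\label{prop:defect}
We have
\[
\delta_L:=\E\big[\eps(F^L)\big]\leq\E\big[|F^L(0)-f(0)|_\infty\big]+\frac{C}{\sqrt L}\to 0\quad\mbox{as }L\to\infty\ .
\]
\end{prop}

\begin{proof}
By Dynkin's formula,
\[
F^L(t)-f(0)-\int_0^tQ(F^L)\,ds=\big(F^L(0)-f(0)\big)+M(t)+\int_0^t\big(\Lcal F^L-Q(F^L)\big)\,ds\ ,
\]
where each coordinate $M_k$ is a martingale started at $0$. We bound the three terms in turn.

The $k$-th coordinate of the first term tends to $0$ in probability by \eqref{eq:init1}, and is bounded in absolute value by $a/(k+1)$. Hence $\E\big[|F^L(0)-f(0)|_\infty\big]\to 0$.

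The variance of $M_k(T)$ is the expected sum of the squared jumps of $F^L_k$ up to time $T$. By \eqref{eq:basic} the total jump rate is at most $2Ka^2L$, so Doob's $L^2$ inequality gives
\[
\E\Big[\sup_{t\leq T}|M(t)|_\infty^2\Big]\leq 4\sum_{k\geq 0}\E\big[M_k(T)^2\big]\leq 4\cdot 2Ka^2LT\cdot\frac{8}{L^2}\leq\frac CL\ .
\]

Finally, $Q(F^L)$ is the average of $c(\eta_x,\eta_y)\gamma^{\eta_x,\eta_y}$ over all pairs $(x,y)$, and $\Lcal F^L$ is its average over the pairs with $x\neq y$. Therefore
\[
\big|\Lcal F^L-Q(F^L)\big|_\infty=\frac1{L-1}\Big|Q(F^L)-\sum_{k\geq 0}c(k,k)F^L_k\gamma^{k,k}\Big|_\infty\leq\frac{2K\big(a^2+\|F^L\|_2\big)}{L-1}\ ,
\]
and by Lemma \ref{lem:moment} the third term contributes at most $C/L$.
\end{proof}

\subsection{Stability}

The following estimate is deterministic.

\begin{prop}\label{prop:stability}
Let $u,v$ be paths with $\|u(t)\|_1\leq R$ and $\|v(t)\|_2\leq R$ for all $t\leq T$, and set $\eps=\eps(u)+\eps(v)$.
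\begin{itemize}
\item[(a)] If $\eps=0$, then $u=v$.
\item[(b)] If also $\|u(t)\|_2\leq R$ for all $t\leq T$, then $d(u,v)\leq C_R\,\eps^{1/4}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\Delta=u-v$ and $Z(t)=\int_0^t\big(Q(u)-Q(v)\big)\,ds$. Each $Z_k$ is Lipschitz in $t$, and $|\Delta_k-Z_k|\leq\eps$ by definition of the defect. Fix an integer $n\geq 1$ and consider the tent
\[
w_k:=\max\big\{n-|k+1-n|,\,0\big\}\ .
\]
It equals $k+1$ for $k<n$ and vanishes for $k\geq 2n-1$. Moreover $w_k\leq\min\{k+1,n\}$ and $|w_{k\pm1}-w_k|\leq 1$. Define
\[
\theta(t):=\sum_{k\geq 0}w_k|Z_k(t)|\quad\mbox{and}\quad\tau_n(t):=\sum_{k\geq n}(k+1)|\Delta_k(t)|\ ,
\]
so that $\theta(0)=0$ and
\begin{equation}\label{eq:compare}
\|\Delta\|_1\leq\theta+\tau_n+n^2\eps\ .
\end{equation}

To differentiate $\theta$, write \eqref{eq:Q} for finitely supported $h$ as $\langle Q(u),h\rangle=\langle u,\Lcal_uh\rangle$, where
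\[
(\Lcal_uh)_k:=\beta_k(u)(h_{k+1}-h_k)+\mu_k(u)(h_{k-1}-h_k)\ .
\]
This is linear in $u$, and by \eqref{eq:basic} we have for every real sequence $g$ with $\|g\|_1<\infty$
\begin{equation}\label{eq:bdbound}
|\beta_k(g)|+|\mu_k(g)|\leq 2K(k+1)\|g\|_1\ .
\end{equation}
With $h_k:=w_k\sgn Z_k(t)$ and $\sgn 0=0$, we get for almost every $t$
\begin{equation}\label{eq:split}
\frac{d\theta}{dt}=\langle Q(u)-Q(v),h\rangle=\langle v,\Lcal_\Delta h\rangle+\langle\Delta,\Lcal_uh\rangle\ .
\end{equation}
For the first term we use $|h_{k\pm1}-h_k|\leq 3(k+1)$ and \eqref{eq:bdbound}, which give
\[
\langle v,\Lcal_\Delta h\rangle\leq 6K\|v\|_2\|\Delta\|_1\leq 6KR\,\|\Delta\|_1\ .
\]
For the second term, the choice of signs gives $Z_k(h_{k\pm1}-h_k)\leq|Z_k|(w_{k\pm1}-w_k)\leq|Z_k|$. Since $|\Delta_k-Z_k|\leq\eps$ and $|h|_\infty\leq n$, it follows that
\begin{equation}\label{eq:sign}
\Delta_k(h_{k\pm1}-h_k)\leq|Z_k|+2n\eps\leq|\Delta_k|+3n\eps\ .
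\end{equation}
The left-hand side vanishes for $k\geq 2n$, and the rates $\beta_k(u)$ and $\mu_k(u)$ are non-negative. So by \eqref{eq:bdbound},
\[
\langle\Delta,\Lcal_uh\rangle\leq 2KR\sum_{k<2n}(k+1)\big(|\Delta_k|+3n\eps\big)\leq 2KR\big(\|\Delta\|_1+9n^3\eps\big)\ .
\]
Inserting both bounds in \eqref{eq:split} and using \eqref{eq:compare}, we obtain $d\theta/dt\leq 8KR(\theta+\tau_n+4n^3\eps)$. Gronwall's lemma and \eqref{eq:compare} now yield
\begin{equation}\label{eq:stab}
\|\Delta(t)\|_1\leq\tau_n(t)+C_R\Big(\int_0^T\tau_n(s)\,ds+n^3\eps\Big)\quad\mbox{for all }t\leq T\mbox{ and }n\geq 1\ .
\end{equation}

For (a), let $n\to\infty$. Then $\tau_n\to 0$ pointwise and $\tau_n\leq 2R$, so $\Delta=0$ by dominated convergence. In case (b) we have $\tau_n\leq 2R/n$, and thus $d(u,v)\leq C_R(1/n+n^3\eps)$. For $0<\eps\leq 1$ take $n=\lceil\eps^{-1/4}\rceil$. The case $\eps=0$ is (a), and for $\eps>1$ it suffices that $d(u,v)\leq 2R$.
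\end{proof}

\subsection{Existence, uniqueness and convergence\label{sec:conclusion}}

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{Existence.} By Lemma \ref{lem:moment} and Markov's inequality, each of the events
\[
\Big\{\sup_{t\leq T}\|F^L(t)\|_2\leq 3B\Big\}\quad\mbox{and}\quad\big\{\eps(F^L)\leq 3\delta_L\big\}
\]
has probability at least $2/3$. So for every $L$ we can choose a trajectory $u^L$ of $F^L$ which satisfies both bounds and \eqref{eq:basic}. Since $\delta_L\to 0$, Proposition \ref{prop:stability}(b) shows that $(u^L)$ is a Cauchy sequence for $d$. Its limit $f$ satisfies $\|f(t)\|_1\leq a$, and $\|f(t)\|_2\leq 3B$ by Fatou's lemma. By \eqref{eq:Qcont},
\[
\eps(f)\leq\eps(u^L)+(1+4KaT)\,d(u^L,f)\to 0\ ,
\]
so $f$ is a solution on $[0,T]$. Its coordinates are continuous and its second moment is bounded, so it is continuous in $\|\cdot\|_1$. Then $Q(f)$ is continuous by \eqref{eq:Qcont}, and each $f_k$ is continuously differentiable.

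\emph{Uniqueness.} Any solution $u$ on $[0,T]$ with initial condition $f(0)$ equals $f$, by Proposition \ref{prop:stability}(a) with $v=f$ and $R$ large enough. In particular, the solutions obtained for different $T$ are consistent and define a unique global solution.

\emph{Convergence.} Let $R\geq 3B$. If $\sup_{t\leq T}\|F^L(t)\|_2\leq R$, then Proposition \ref{prop:stability}(b) gives
\begin{equation}\label{eq:pathwise}
d(F^L,f)\leq C_R\,\eps(F^L)^{1/4}\ .
\end{equation}
Otherwise we use $d(F^L,f)\leq 2a$. By Jensen's inequality and Lemma \ref{lem:moment},
\[
\E\big[d(F^L,f)\big]\leq C_R\,\delta_L^{1/4}+\frac{2aB}{R}\ .
\]
Letting $L\to\infty$ and then $R\to\infty$ proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

We use standard sampling and coupling arguments, cf.\ \cite{sznitman}. Let $Y^L=(\eta_1,\ldots,\eta_m)$. The dynamics preserves permutation invariance, so given $F^L(t)$, the vector $Y^L(t)$ is a sample without replacement from the $L$ occupation numbers. Its conditional law is within total variation distance $m^2/L$ of $F^L(t)^{\otimes m}$. By \eqref{eq:main}, the law of $Y^L(t)$ therefore converges to $f(t)^{\otimes m}$ in total variation, for every $t$.

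Let $X=(X_1,\ldots,X_m)$ consist of independent birth death chains with initial law $f(0)$ and rates $\beta_k(f(t))$ and $\mu_k(f(t))$. By \eqref{eq:bdbound} these rates grow at most linearly in $k$, so $X$ does not explode. Couple $X$ and $\eta$ such that $\P[X(0)\neq Y^L(0)]\to 0$, and such that, until $X$ and $Y^L$ first differ, they perform each change of a single coordinate jointly at the smaller of their two rates.

Suppose that $X(t)=Y^L(t)$ and that all coordinates are at most $N$. A site $x\leq m$ with $\eta_x=k$ receives a particle from the sites $y>m$ at rate
\[
\frac1{L-1}\sum_{y>m}c(\eta_y,k)=\beta_k(F^L(t))+O(1/L)\ ,
\]
and loses one to them at rate $\mu_k(F^L(t))+O(1/L)$. Jumps among the first $m$ sites have total rate $O(1/L)$. The implied constants depend on $m$ and $N$. By \eqref{eq:bdbound} with $g=F^L(t)-f(t)$, the two processes thus separate at rate at most $C_{m,N}\big(\|F^L(t)-f(t)\|_1+1/L\big)$. The probability that they differ somewhere on $[0,T]$ is then at most
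\[
\P\big[X(0)\neq Y^L(0)\big]+\P\Big[\sup_{t\leq T}\max_{x\leq m}X_x(t)>N\Big]+C_{m,N}T\Big(\E\big[d(F^L,f)\big]+\frac1L\Big)\ .
\]
This vanishes as $L\to\infty$ and then $N\to\infty$. By the first paragraph $X(t)$ has law $f(t)^{\otimes m}$, so the master equation of each $X_x$ is \eqref{eq:mf}.\qed

\section{Properties of solutions\label{sec:properties}}

The facts in this section follow from the proof and were not used in it.

\subsection{Conserved quantities and moments}

The solution inherits its conservation laws from the particle system. The zeroth and first moments of each trajectory $u^L$ in Section \ref{sec:conclusion} are constant in time, and $d(u^L,f)\to 0$. Hence
\[
\sum_{k\geq 0}f_k(t)=1\quad\mbox{and}\quad\sum_{k\geq 0}kf_k(t)=\rho\quad\mbox{for all }t\geq 0\ .
\]
Since $\E[F^L_k(t)]\to f_k(t)$, Fatou's lemma and Lemma \ref{lem:moment} also give $\|f(t)\|_2\leq(1+2\alpha_1+\alpha_2)e^{4Kat}$.

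\subsection{Initial conditions and error bounds}

The constant $\alpha_2$ enters only through the initial expectation of the supermartingale in Lemma \ref{lem:moment}. It is therefore enough that the second bound in \eqref{eq:init2} holds in expectation, as in \cite{km}.

By \eqref{eq:pathwise}, Lemma \ref{lem:moment} and Markov's inequality, for every $p\in(0,1)$ there is a constant $A$, independent of $L$, such that
\[
\P\Big[\sup_{t\leq T}\|F^L(t)-f(t)\|_1>A\,\delta_L^{1/4}\Big]\leq p\ .
\]
For example, let the $\eta_x(0)$ be independent with a common law $f(0)$ of finite support. Then $\E\big[|F^L(0)-f(0)|_\infty^2\big]\leq\sum_kf_k(0)/L=1/L$. So $\delta_L\leq C/\sqrt L$, and the error is $O(L^{-1/8})$ in probability.

\section{Discussion\label{sec:discussion}}

We have derived Theorem \ref{thm} from a moment bound, a variance bound and one deterministic Gronwall estimate. Each of these has a counterpart in \cite{gj}. The other steps of that proof are no longer needed: tightness, the extraction of limit points, the passage to a weak limit in the unbounded quadratic term, and the a priori conservation laws and moment bounds for \eqref{eq:mf}. We close with three remarks.

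\begin{itemize}
\item The signs in \eqref{eq:sign} replace the Lipschitz condition in Kurtz's argument. For rates such as $c(k,l)=k(l+1)$, the vector field truncated at level $n$ has a Lipschitz constant of order $n$. This leads to a Gronwall factor $e^{Cn}$, which a tail of size $1/n$ cannot compensate. The constant in \eqref{eq:stab} does not depend on $n$.

\item The tent has two roles. Its finite support makes the sum defining $\theta$ finite, so that $\theta$ can be differentiated term by term and a coordinatewise bound on the defect suffices. Its bounded slope avoids the boundary term of order $n^2|\Delta_n|$ which a sharp cut-off would produce.

\item We have not tried to optimize the exponent $1/4$, and we do not expect the rate $L^{-1/8}$ to be sharp. As in \cite{gj}, the convergence is proved on bounded time intervals only. Superlinear rates, such as those in \cite{koutsimpela}, are not covered.
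\end{itemize}

\end{document}
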